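\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}
\title[A sharp bound for abelian subgroups of $p$-groups]
{A sharp bound for $p$-groups with a maximal elementary abelian normal
subgroup of rank $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group with a maximal elementary abelian normal
subgroup of rank $k$. Halasi, Podoski, Pyber and Szab\'o proved that the
Frattini subgroup of an abelian subgroup of $G$ needs at most $2k$
generators if $p$ is odd, and at most $3k$ if $p=2$. We replace both bounds
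by $k$, which is optimal for all $p$ and $k$. The same bound holds for the
group of $p$-th powers of any subgroup of nilpotency class less than $p$,
and for the Frattini subgroup of any powerful subgroup when $p\geq5$. No
linear bound exists for subgroups of class $p$, or for powerful subgroups
when $p=2$. We also answer several questions of the same authors. In
particular, the rank of a $p$-group can be quadratic in its normal rank.
\end{abstract}
\maketitle

\section{Introduction}
All groups in this paper are finite. If $G$ is a $p$-group, then $d(G)$
stands for its minimal number of generators. We write $r(G)$, $nr(G)$ and
$sr(G)$ for the largest value of $d(H)$ as $H$ runs over the abelian
subgroups, the abelian normal subgroups and all subgroups of $G$,
respectively. As usual,
\[
\Omega_t(G)=\langle x\in G\mid x^{p^t}=1\rangle,\qquad
\mho_t(G)=\langle x^{p^t}\mid x\in G\rangle .
\]

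Suppose that $E$ is maximal under inclusion among the elementary abelian
normal subgroups of $G$, and put $k=d(E)$. Theorems of Thompson, MacWilliams
and Mann bound $sr(G)$ by a quadratic function of $k$, and even an
elementary abelian subgroup of $G$ can have rank about $k^2/4$ (see
\cite[Theorems 1.1 and 1.7, Example 1.3]{hpps}). Halasi, Podoski, Pyber and
Szab\'o discovered that the picture changes if the cyclic factors of order
$p$ are disregarded. For an abelian $p$-group $A$, the number of remaining
factors is $d(\Phi(A))$.

\begin{thm}[{\cite[Theorem 1.11]{hpps}}]\label{thm:old}
With $G$ and $k$ as above, every abelian subgroup $A\leq G$ satisfies
$d(\Phi(A))\leq 2k$ if $p$ is odd, and $d(\Phi(A))\leq 3k$ if $p=2$.
\end{thm}

We know of no later improvement of these estimates. Our first result gives
the exact bound, which turns out not to depend on the prime.

\begin{thm}\label{thm:abelian}
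Let $p$ be any prime, and suppose that the $p$-group $G$ has a maximal
elementary abelian normal subgroup of rank $k$. Then
\[
d(\Phi(A))\leq k
\]
for every abelian subgroup $A$ of $G$.
\end{thm}

Equality holds for $G=A=C_{p^2}^k$. Since $\Phi(A)=\mho_1(A)$ when $A$ is
abelian, Theorem \ref{thm:abelian} is a special case of the following.

\begin{thm}\label{thm:main}
Suppose that the $p$-group $G$ has a maximal elementary abelian normal
subgroup of rank $k$, and let $H\leq G$ have nilpotency class less than $p$.
Then
\[
|\Omega_2(H):\Omega_1(H)|\leq p^k\qquad\text{and}\qquad sr(\mho_1(H))\leq k.
\]
\end{thm}

\begin{rem}
One cannot write $\Phi(H)$ in place of $\mho_1(H)$ here. The subgroups of
$GL(n,p)$ in \cite[Example 3.3]{hpps} have class $2$, and their Frattini
subgroups have rank about $n^2/4$. Moreover, every $p$-subgroup
$H\leq GL(n,p)$ occurs in our setting with $k=n$, because $\FF p^n$ is
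self-centralising in $\FF p^n\rtimes H$.
\end{rem}

Recall that for odd $p$ a $p$-group $H$ is \emph{powerful} if
$H'\leq\mho_1(H)$, and \emph{$p$-central} if $\Omega_1(H)\leq Z(H)$. For
$p=2$ the conditions are $H'\leq\mho_2(H)$ and $\Omega_2(H)\leq Z(H)$. Such
groups can have arbitrarily large class, but Theorem \ref{thm:main} still
gives the following.

\begin{cor}\label{cor:powerful}
Let $G$ and $k$ be as in Theorem \ref{thm:main}, and let $H\leq G$.
\begin{enumerate}
\item If $H$ is $p$-central, then $|\Omega_2(H):\Omega_1(H)|\leq p^k$.
\item If $H$ is powerful and $p\geq5$, then $d(\Phi(H))\leq k$.
\end{enumerate}
\end{cor}

For subgroups of $GL(n,p)$, part (1) answers \cite[Question 3.2]{hpps}
affirmatively. Part (2) does the same for the powerful case of
\cite[Question 3.4]{hpps} when $p\geq5$. For $p=2$ the answer in that case
is negative.

\begin{thm}\label{thm:powerful2}
For every constant $c$ there are an integer $n$ and a powerful $2$-subgroup
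$H\leq GL(n,2)$ with $d(\Phi(H))>cn$.
\end{thm}

The proof of Theorem \ref{thm:old} treats $C_A(E)$ and $A/C_A(E)$
separately. The first is controlled by a theorem of Alperin \cite{alperin}
for odd $p$, and by an argument of Sambale \cite{sambale} for $p=2$. The
second is controlled by finding a large ideal of square zero in a
commutative matrix algebra. For odd $p$, Theorem \ref{thm:abelian} can be
extracted from these ingredients, by using the refined statement
\cite[Theorem 2.1]{hpps} and keeping track of $C_E(A)$. For $p=2$ there is
a further obstacle, namely that $C_G(E)$ may contain involutions outside
$E$. We overcome it by letting $A$ act on a larger subgroup $D\geq E$, which
depends on $A$ and need not be abelian or normal in $G$.

Our second tool is a replacement lemma valid in every nilpotency class. For
linear groups it gives the next theorem, which extends the $p$-group case of
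\cite[Theorem 1.14]{hpps} from class $1$ to arbitrary class.

\begin{thm}\label{thm:linear}
Let $H\leq GL(n,p)$ be a $p$-group of class at most $c$, where $c\geq1$.
Then $H$ has a subgroup $S$ of index less than $p^n$ such that
\[
(s_0-1)(s_1-1)\cdots(s_c-1)=0\qquad\text{for all }s_0,\dots,s_c\in S.
\]
If $c<p^r$, then every abelian section of $H$ has fewer than $n$ cyclic
factors of order greater than $p^r$.
\end{thm}

It is asked in \cite[Question 3.1]{hpps} whether, for $r=1$, a bound $O(n)$
holds with no assumption on the class. It does not, and it fails in the
first class not covered by Theorem \ref{thm:linear}.

\begin{thm}\label{thm:sections}
Fix a prime $p$, an integer $r\geq1$ and $\varepsilon>0$. For every
sufficiently large $n$, some $p$-subgroup of $GL(n,p)$ of class at most
$p^r$ has a quotient $C_{p^{r+1}}^m$ with $m\geq n^{2-\varepsilon}$.
\end{thm}

In particular, the restriction on the class in Theorem \ref{thm:main} is
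optimal: a subgroup $H$ of class $p$ can have
$d(\mho_1(H))\geq k^{2-\varepsilon}$.

Theorem \ref{thm:old} was offered in \cite{hpps} as evidence that $r(G)$
might be bounded linearly in $nr(G)$. Alperin and Glauberman
\cite{alperin-glauberman} proved that the two are equal under suitable
hypotheses, while examples of Alperin \cite[p.~349]{huppert} and Glauberman
\cite{glauberman-example} show that they can differ. We prove that for each
fixed $p$ the known quadratic upper bound has the right order of magnitude.

\begin{thm}\label{thm:normal}
For every prime $p$ and integer $t\geq3$ there is a $p$-group $G$ which has
an elementary abelian subgroup of rank greater than $t^2/2$, and whose
abelian normal subgroups all have order less than $p^{2pt}$. In particular,
$r(G)>nr(G)^2/(8p^2)$.
\end{thm}

Taking $t\geq8p$ gives negative answers to
\cite[Questions 3.9 and 3.11]{hpps}. These ask whether $r(G)\leq 2\,nr(G)$,
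and whether the order of an abelian subgroup is at most the square of the
largest order of an abelian normal subgroup.

The upper bounds are proved in Section 2, and the examples are constructed
in Section 3.

\section{Proofs}
We use the convention $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are
left-normed. The first lemma introduces the subgroup $D$. Counting modulo
$p$ is a classical way of finding normal elementary abelian subgroups
(compare \cite{konvisser-jonah,macwilliams}). Here the count is transferred
from $G$ to an arbitrary subgroup.

\begin{lem}\label{lem:D}
Let $E$ be a maximal elementary abelian normal subgroup of a $p$-group $G$.
For $H\leq G$ put
\[
D=\{x\in C_G(E)\mid [x,h]\in E\text{ for all }h\in H\}.
\]
Then $D$ is a subgroup normalised by $H$, and $\Omega_1(Z(D))=E$. Moreover,
if $N\leq C_G(D)$ is normalised by $H$ and has exponent dividing $p$, then
$N\leq E$.
\end{lem}

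\begin{proof}
Let $C=C_G(E)$. Then $D/E$ is the group of fixed points of $H$ on $C/E$. So
$D$ is a subgroup normalised by $H$, and $E\leq Z(D)$.

Since $(xe)^p=x^p$ for $x\in C$ and $e\in E$, we may define
\[
X=\{xE\in C/E\mid x^p=1\}.
\]
The group $G$ acts on $X$ by conjugation. If it fixes $xE\in X$, then
$\langle x\rangle E$ is elementary abelian and normal in $G$, so $x\in E$.
Thus $G$ has exactly one fixed point on $X$. The set of fixed points of $H$
is $Y=X\cap(D/E)$. As $G$ and $H$ are $p$-groups,
\[
|Y|\equiv|X|\equiv1\pmod p.
\]
Suppose that $z\in Z(D)\setminus E$ and $z^p=1$. Then $(xz)^p=x^p$ for all
$x\in D$. Hence $Y$ is a union of cosets of the subgroup $\langle zE\rangle$
of order $p$, a contradiction. This proves that $\Omega_1(Z(D))=E$.

Now let $N$ be as in the statement. Since $E\leq D$, we have $N\leq C$. If
$N\not\leq E$, then $H$ fixes a non-trivial element $zE$ of $NE/E$, where
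$z\in N$. Then $z\in D$, so $z\in\Omega_1(Z(D))=E$, which is absurd.
\end{proof}

If a group $S$ acts on an abelian group $E$, we consider the subgroup
\[
E_c(S)=\{e\in E\mid [e,s_1,\dots,s_c]=1\text{ for all }s_1,\dots,s_c\in S\}.
\]
For $c=1$ and $D=E$, the proof of the next lemma is essentially the argument
behind Thompson's replacement theorem \cite{thompson} and behind
\cite[Theorem 2.1]{hpps}. A different extension of Thompson's theorem was
obtained by Glauberman \cite{glauberman-replacement} using algebraic groups.

\begin{lem}\label{lem:replacement}
Let $H$ be a $p$-group of class at most $c$, where $c\geq1$, acting on a
$p$-group $D$. Suppose that $E$ is a subgroup with $[D,H]\leq E\leq Z(D)$.
Then there is a subgroup $S\leq H$ such that
\[
[D,S]\leq E_c(S)\qquad\text{and}\qquad |H:S|\leq|E_c(S):E_c(H)|.
\]
\end{lem}

\begin{proof}
Choose $S\leq H$ of least order subject to
\begin{equation}\label{eq:measure}
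|S|\,|E_c(S)|\geq|H|\,|E_c(H)|.
\end{equation}
It suffices to show that $[D,S]\leq E_c(S)$. Suppose instead that
$[x,S]\not\leq E_c(S)$ for some $x\in D$.

The group $V=\langle x\rangle E$ is abelian and $S$-invariant. We write it
additively, as a right $\ZZ S$-module, so that $[v,s]=v(s-1)$. Let $I$ be
the augmentation ideal of $\ZZ S$. Then $VI\leq E$ and
$E_c(S)=\{e\in E\mid eI^c=0\}$, so our assumption gives $VI^{c+1}\neq0$.
Since $V$ and $S$ are $p$-groups, there is a largest $j\geq0$ with
$VI^{j+c+1}\neq0$. Hence some $v\in VI^j$ satisfies
\[
vI^{c+1}\neq0,\qquad vI^{c+2}=0.
\]
In particular $vI^2\leq E_c(S)$, and so
\[
\delta:S\to E/E_c(S),\qquad s\mapsto v(s-1)+E_c(S),
\]
is a homomorphism. It is non-trivial because $vI^{c+1}\neq0$. Let $T<S$ be
its kernel.

We claim that $v(s-1)\in E_c(T)$ for every $s\in S$. Take
$t_1,\dots,t_c\in T$, put $y_i=t_i-1$, and define $w_i\in I^{i+1}$ by
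\[
w_0=s-1,\qquad w_i=w_{i-1}y_i-y_iw_{i-1}\quad(1\leq i\leq c).
\]
The identity $[g,h]-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big)$ shows, by
induction on $i$, that
\[
[s,t_1,\dots,t_i]-1\equiv w_i\pmod{I^{i+2}}.
\]
As $S$ has class at most $c$, it follows that $w_c\in I^{c+2}$. Expanding
the recursion, we get
\[
0=vw_c=v(s-1)y_1\cdots y_c-\sum_{i=1}^c(vy_i)\,w_{i-1}y_{i+1}\cdots y_c .
\]
Every term of the sum vanishes, since $vy_i\in E_c(S)$ and
$w_{i-1}y_{i+1}\cdots y_c\in I^c$. Therefore $v(s-1)y_1\cdots y_c=0$, as
claimed.

Clearly $E_c(S)\leq E_c(T)$, so the claim gives
$|E_c(T):E_c(S)|\geq|\delta(S)|=|S:T|$. Then $T$ also satisfies
\eqref{eq:measure}, contrary to the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Apply Lemma \ref{lem:replacement} with $D=E=\FF p^n$. Since $H$ fixes a
non-zero vector, $E_c(H)\neq0$, and so $|H:S|<p^n$. The inclusion
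$[D,S]\leq E_c(S)$ is the required matrix identity.

If $c<p^r$, then $s^{p^r}-1=(s-1)^{p^r}=0$ for all $s\in S$. Let $A=K/N$ be
an abelian section of $H$. The image of $K\cap S$ in $A$ lies in
$\Omega_r(A)$, so $|A:\Omega_r(A)|<p^n$. Each cyclic factor of order greater
than $p^r$ contributes at least a factor $p$ to this index.
\end{proof}

We need some facts from P.~Hall's theory of regular $p$-groups
\cite[III, \S10]{huppert}. A $p$-group $P$ of class less than $p$ is
regular, and consequently
\begin{equation}\label{eq:regular}
\begin{gathered}
\Omega_t(P)=\{x\in P\mid x^{p^t}=1\},\qquad
\mho_t(P)=\{x^{p^t}\mid x\in P\},\\
|P:\Omega_t(P)|=|\mho_t(P)|
\end{gathered}
\end{equation}
for all $t$. For abelian $P$, which is all that Theorem \ref{thm:abelian}
requires, these are obvious.

\begin{proof}[Proof of Theorems \ref{thm:abelian} and \ref{thm:main}]
It is enough to prove Theorem \ref{thm:main}. Let $E$ be the given normal
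subgroup of order $p^k$. Note that \eqref{eq:regular} applies to every
subgroup of $H$. Put $L=\Omega_2(H)$ and $M=\mho_1(L)$. Then $M$ consists
precisely of the elements of order at most $p$ in $\mho_1(H)$, and
\[
|M|=|L:\Omega_1(L)|=|\Omega_2(H):\Omega_1(H)|.
\]
We show that $|M|\leq|E|$.

Let $D$ be the subgroup attached to $L$ by Lemma \ref{lem:D}. Apply Lemma
\ref{lem:replacement} to the action of $L$ on $D$, with $c=p-1$, and let
$S\leq L$ be the resulting subgroup. Since $L$ has class at most $p-1$, we
have $M\cap E\leq E_{p-1}(L)$. Hence
\begin{equation}\label{eq:index}
|L:S|\leq|E:M\cap E|.
\end{equation}

Let $x\in D$ and $s\in S$. We compute additively in the abelian
$S$-invariant group $\langle x\rangle E$. The element $e=x(s-1)$ lies in
$E_{p-1}(S)$ and satisfies $pe=0$. Therefore
\[
x(s^p-1)=e(1+s+\dots+s^{p-1})=e(s-1)^{p-1}=0.
\]
This shows that $\mho_1(S)\leq C_M(D)$. The subgroup $C_M(D)$ is normalised
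by $L$ and has exponent dividing $p$, so it lies in $E$ by Lemma
\ref{lem:D}. Thus $\mho_1(S)\leq M\cap E$. Together with \eqref{eq:regular}
and \eqref{eq:index}, this gives
\[
|M|\leq|L:\Omega_1(S)|=|L:S|\,|\mho_1(S)|
\leq|E:M\cap E|\,|M\cap E|=p^k.
\]

Finally, if $K\leq\mho_1(H)$, then $\Omega_1(K)\leq M$, and so
\[
p^{d(K)}=|K:\Phi(K)|\leq|K:\mho_1(K)|=|\Omega_1(K)|\leq p^k.\qedhere
\]
\end{proof}

For the corollary we quote the following properties of a powerful $p$-group
$H$ with $p$ odd, valid for all $t\geq0$.
\begin{enumerate}
\item[(a)] Every element of $\mho_t(H)$ is a $p^t$-th power, and
$[\mho_t(H),H]\leq\mho_{t+1}(H)=\Phi(\mho_t(H))$
(Lubotzky and Mann \cite{lubotzky-mann}).
\item[(b)] The group $\Omega_t(H)$ has exponent at most $p^t$ and order
$|H:\mho_t(H)|$ (Wilson, H\'ethelyi and L\'evai; see \cite{fernandez} for
proofs).
\item[(c)] If $x,y\in H$ and $x^{p^3}=y^{p^2}=1$, then $[x^p,y]^p=1$ and
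$[x^{p^2},y]=1$ (Fern\'andez-Alcober \cite[Theorem 1(ii)]{fernandez}).
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:powerful}]
Put $L=\Omega_2(H)$, so that $\Omega_2(L)=L$ and $\Omega_1(L)=\Omega_1(H)$.
In case (2), properties (a) and (b) give
\[
p^{d(\Phi(H))}=|\mho_1(H):\mho_2(H)|=|\Omega_2(H):\Omega_1(H)|.
\]
So in both cases it suffices, by Theorem \ref{thm:main}, to show that $L$
has class less than $p$.

(1) If $p=2$, then $L$ is abelian. For odd $p$ it is well known that $L$ has
class at most $2$, and we recall the argument. We show by induction on $|H|$
that $[x,g]^p=1$ whenever $x,g\in H$ and $x^{p^2}=1$. We may assume that
$H\neq\langle x\rangle$. Then $x$ and $x^g$ lie in a common maximal
subgroup, which is again $p$-central. By induction $[x^g,x^{-1}]$ has order
at most $p$, so it is central. Since $x^p$ is central too,
\[
[x,g]^p=(x^{-1}x^g)^p=x^{-p}(x^p)^g[x^g,x^{-1}]^{\binom p2}=1.
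\]
Hence $[L,H]\leq\Omega_1(H)\leq Z(H)$.

(2) Let $a_1,\dots,a_4\in L$. By (a) and (b), $[a_1,a_2]=x^p$ for some
$x\in H$ with $x^{p^3}=1$. By (a) and (c), the element $[a_1,a_2,a_3]$ lies
in $\mho_2(H)$ and has order at most $p$. It therefore equals $z^{p^2}$ for
some $z$ with $z^{p^3}=1$, and so it commutes with $a_4$ by (c). Thus $L$
has class at most $3<p$.
\end{proof}

\section{Related problems}
We now construct the examples announced in the introduction, and close with
some questions which remain open.

The first two constructions use matrices whose rows and columns are indexed
by the vertices of a directed graph. By the \emph{matrix of a path} we mean
the sum of the matrix units corresponding to its edges. The first graph is a
layered form of the Ruzsa--Szemer\'edi graph \cite{ruzsa-szemeredi}, and it
relies on Behrend's idea \cite{behrend} of using lattice points on a sphere.

\begin{proof}[Proof of Theorem \ref{thm:sections}]
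Put $q=p^r$ and fix an integer $t\geq2$ with $2/t<\varepsilon$. For a
positive integer $l$ let $B=\{0,\dots,l-1\}^t$. The Euclidean norm takes at
most $tl^2$ values on $B$. So there is a set $U\subseteq B$ of vectors of
equal norm with $|U|\geq l^{t-2}/t$.

Take as vertices the pairs $(i,x)$ with $0\leq i\leq q$ and
$x\in\{0,\dots,(q+1)l-1\}^t$. There are $n_l=(q+1)^{t+1}l^t$ of them. For
$\alpha=(a,u)\in B\times U$ let $P_\alpha$ be the path
\[
(0,a)\to(1,a+u)\to\dots\to(q,a+qu),
\]
and let $\Gamma$ be the graph formed by the edges of all these paths. Any
edge of $P_\alpha$ determines $u$ and $a$, so the paths are edge-disjoint.
Furthermore,
\begin{equation}\label{eq:convex}
\text{a directed walk in $\Gamma$ with both ends on $P_\alpha$ is a subpath
of $P_\alpha$.}
\end{equation}
Indeed, the steps $u_1,\dots,u_j\in U$ of such a walk have sum $ju$. Hence
$\sum_i\|u_i-u\|^2=2j\|u\|^2-2\langle ju,u\rangle=0$, and every step equals
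$u$.

Let $R$ be the algebra of those matrices over $\FF p$ whose $(v,w)$ entry is
zero unless $\Gamma$ has a directed walk, possibly of length $0$, from $v$
to $w$. Let $\pi_\alpha$ send a matrix in $R$ to its principal submatrix on
the vertices of $P_\alpha$. By \eqref{eq:convex}, $\pi_\alpha$ is an algebra
homomorphism.

Let $X_\alpha\in R$ be the matrix of $P_\alpha$, and set
\[
H=\langle 1+X_\alpha\mid\alpha\in B\times U\rangle.
\]
This group is block unitriangular with $q+1$ diagonal blocks, so it is a
$p$-group of class at most $q$. By \eqref{eq:convex} and edge-disjointness,
$\pi_\alpha(1+X_\beta)=1$ for $\beta\neq\alpha$. On the other hand,
$\pi_\alpha(1+X_\alpha)$ is a unipotent Jordan block of size $q+1$, which
has order $p^{r+1}$. So the maps $\pi_\alpha$ together send $H$ onto
$C_{p^{r+1}}^m$, where $m=|B||U|\geq l^{2t-2}/t$.

Given a large $n$, choose $l$ maximal with $n_l\leq n$, and regard $H$ as a
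subgroup of $GL(n,p)$. Since $n<n_{l+1}\leq2^tn_l$, we have
$m\geq\gamma n^{2-2/t}$ for some $\gamma>0$ depending only on $q$ and $t$.
This exceeds $n^{2-\varepsilon}$ when $n$ is large enough.
\end{proof}

\begin{rem}
The construction gives negative answers to two more questions of \cite{hpps}.
\begin{enumerate}
\item Take $p^r>2$ and $m\geq n$. Then $H$ maps onto $C_{p^{r+1}}^m$, but by
Theorem \ref{thm:linear} no subgroup of $H$ of class at most $2$ does. This
answers \cite[Question 3.8]{hpps}.
\item Use the graph with $q=2$ over an arbitrary field, and let $\A$ be the
nilpotent algebra generated by the $X_\alpha$. Each $\pi_\alpha(\A)$ is
commutative. So if a subalgebra $\B$ satisfies $\B^2\leq[\A,\A]$, then
$\pi_\alpha(\B)$ has square zero, and it lies in the span of
$\pi_\alpha(X_\alpha)^2$. Hence $\B$ has codimension at least $m$ in $\A$.
This answers \cite[Question 3.5]{hpps}, which asks for such a subalgebra of
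codimension $O(n)$.
\end{enumerate}
\end{rem}

To obtain a powerful $2$-group we must supply fourth roots for the
commutators, so we need a graph which produces few of them. We use the
simplest case of the coordinate-flipping construction of Alon, Moitra and
Sudakov \cite[Section 2.2]{ams}.

\begin{proof}[Proof of Theorem \ref{thm:powerful2}]
Choose a positive integer $t$ with $2^t>6c$. Put $l=t2^t$,
$B=\{1,\dots,l\}^t$ and $b=|B|$. Call a pair $(x,y)\in B\times B$
\emph{bad} if $x_i=y_i$ for some $i$, and \emph{good} otherwise. There are
at most $tb^2/l=b^2/2^t$ bad pairs. Call two good pairs $(x,y)$ and
$(x',y')$ equivalent if $\{x_i,y_i\}=\{x'_i,y'_i\}$ for all $i$. Each class
has $2^t$ elements, so there are at most $b^2/2^t$ classes. If $(x,y)$ and
$(x',y')$ are distinct and equivalent, then both $(x,y')$ and $(x',y)$ are
bad.

Take two vertices $u_x,w_x$ for each $x\in B$, one vertex $v_\kappa$ for
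each class $\kappa$, and three further vertices for each bad pair. The total
number of vertices is
\[
n\leq2b+4b^2/2^t\leq6b^2/2^t.
\]
For a good pair $(x,y)$ in the class $\kappa$, let $P_{xy}$ be the path
$u_x\to v_\kappa\to w_y$. For a bad pair, let $P_{xy}$ be a path of length
$4$ from $u_x$ to $w_y$ through the three vertices belonging to that pair.
Over $\FF2$, let $X_{xy}$ be the matrix of $P_{xy}$, and let $Y_{xy}$ be the
matrix unit in position $(u_x,w_y)$. Define
\[
g_{xy}=1+X_{xy},\qquad H=\langle g_{xy}\mid x,y\in B\rangle\leq GL(n,2).
\]
The graph has no directed cycles, so $H$ is a $2$-group.

Each $Y_{xy}$ annihilates all the $X_{x'y'}$ and $Y_{x'y'}$ on both sides.
So the elements $1+Y_{xy}$ generate an elementary abelian group $Z$ of rank
$b^2$ which centralises $H$. Let $Z_0\leq Z$ be generated by those with
$(x,y)$ bad. We have $g_{xy}^2=1+Y_{xy}$ for good pairs and
$g_{xy}^4=1+Y_{xy}$ for bad pairs. Hence $Z\leq\Phi(H)$ and
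$Z_0\leq\mho_2(H)$.

For distinct pairs, $X_{xy}X_{x'y'}=0$ unless they are good and equivalent.
In the latter case $X_{xy}X_{x'y'}=Y_{xy'}$, and
\[
[g_{xy},g_{x'y'}]=1+Y_{xy'}+Y_{x'y}\in Z_0 .
\]
Thus $H'\leq Z_0\leq\mho_2(H)$, so $H$ is powerful. As $H'$ is central and
elementary abelian, all squares are central, and $\Phi(H)$ is abelian.
Therefore $d(\Phi(H))\geq d(Z)=b^2\geq2^tn/6>cn$.
\end{proof}

In the last construction an automorphism of order $p$ permutes $p$ large
abelian subgroups, as happens in earlier examples such as that of
\cite{glauberman-example}. To keep the invariant abelian subgroups small, we
place one of Ol'shanskii's alternating maps \cite{olshanskii} on the fixed
space of this automorphism.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $n=\binom t2-1$, $X=\FF p^n$ and $T=\FF p^t$. By
\cite[Lemma 2]{olshanskii} there is an alternating bilinear map
$\varphi:X\times X\to T$ with no totally isotropic subspace of dimension
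$t$. (There are at most $p^{nt}$ subspaces of dimension $t$, and a random
alternating map vanishes on a given one with probability $p^{-t\binom t2}$.)
Choose a bilinear map $f$ with $\varphi(a,b)=f(a,b)-f(b,a)$, for instance
the strictly upper triangular part of $\varphi$ in some basis.

Reading indices modulo $p$, define a bilinear map $F:X^p\times X^p\to T^p$
by $F(x,x')_i=f(x_i,x'_{i+1})$. Then $Q=X^p\times T^p$ is a group under
\[
(x,z)(x',z')=(x+x',\,z+z'+F(x,x')),
\]
and $(x,z)$ commutes with $(x',z')$ if and only if $F(x,x')=F(x',x)$. The
simultaneous cyclic shift $\sigma$ of the coordinates of $X^p$ and $T^p$ is
an automorphism of $Q$ of order $p$. Let $G=Q\rtimes\langle\sigma\rangle$.

If $x$ and $x'$ are both supported in the coordinate $0$, then $F(x,x')=0$.
So the elements $(x,z)$ with $x$ of this form make up an elementary abelian
subgroup of rank $n+pt>t^2/2$.

Now let $N$ be an abelian normal subgroup of $G$, and let $U$ be the image
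of $N\cap Q$ in $X^p$. This is a $\sigma$-invariant subspace. Its fixed
vectors are the tuples $(a,\dots,a)$, where $a$ runs over some subspace
$W\leq X$. Since $N$ is abelian, $f(a,b)=f(b,a)$ for all $a,b\in W$. So $W$
is totally isotropic for $\varphi$, and $\dim W\leq t-1$. As
$(\sigma-1)^p=0$ on $U$, we get $\dim U\leq p\dim W\leq p(t-1)$.
Consequently,
\[
|N|\leq|G:Q|\,|U|\,|T^p|\leq p^{1+p(t-1)+pt}<p^{2pt}.
\]
In particular $nr(G)<2pt$, which gives the last assertion.
\end{proof}

Corollary \ref{cor:powerful} and Theorem \ref{thm:powerful2} leave one prime
undecided.

\begin{que}
Does every powerful $3$-subgroup $H$ of $GL(n,3)$ satisfy
$d(\Phi(H))\leq n$?
\end{que}

The properties \eqref{eq:regular} hold in all regular $p$-groups, but Lemma
\ref{lem:replacement} depends on the class.

\begin{que}
Does Theorem \ref{thm:main} hold for every regular subgroup $H$ of $G$?
\end{que}

Finally, Theorem \ref{thm:sections} determines the exponent of growth for
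abelian sections, but not the precise order of magnitude.

\begin{que}
Fix $p$, and let $m(n)$ be the largest $m$ for which $C_{p^2}^m$ is a
section of $GL(n,p)$. Is $m(n)=o(n^2)$?
\end{que}

\end{document}
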